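\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Wilf collapse in classes built from sums and skew sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class has a \emph{Wilf collapse} if the number of Wilf-equivalence classes among its members of size $n$ is negligible compared with the number of these members. Albert, Jel\'inek and Opler proved that this happens in every class with unbounded growth and finitely many sum-indecomposable permutations.

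We show that it is enough to have finitely many permutations that are both sum- and skew-indecomposable. This covers, for instance, all classes of separable permutations with unbounded growth. For a finitely based class it is even enough that these permutations generate a class of smaller growth rate. In the original setting, we show that the collapse is exponential whenever the growth is. We also construct classes of exponential growth that have no Wilf collapse at all.
\end{abstract}

\section{Introduction}

Two members $\pi$ and $\pi'$ of a permutation class $\C$ are \emph{Wilf-equivalent in $\C$} if, in every size, $\C$ has as many members containing $\pi$ as containing $\pi'$. Let $c_n$ be the number of members of $\C$ of size $n$, and let $w_n$ be the number of equivalence classes that they form. The class has a \emph{Wilf collapse} if $w_n=o(c_n)$, and an \emph{exponential Wilf collapse} if $w_n/c_n$ decays exponentially. A collapse can occur only when the growth function $c_n$ is unbounded.

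The first examples were $\Av(312)$, due to Albert and Bouvel~\cite{AB}, and the classes of unbounded growth with two basis elements of size three, due to Albert and Li~\cite{AL}. Albert, Jel\'inek and Opler~\cite{AJO} found two general criteria. They obtained an exponential collapse in supercritical sum-closed classes that contain $21$ and have an incompatible pair \cite[Theorem~4.1]{AJO}. They also obtained a collapse in every class with unbounded growth and finitely many sum-indecomposable permutations \cite[Theorem~4.3]{AJO}. In a sequel~\cite{AJO2} they treated two classes outside these criteria, the X-class and the class generated by the increasing oscillations.

Both criteria use only the top level of the sum decomposition. Here we use the whole tree of sums and skew sums. Its leaves are the permutations that are both sum- and skew-indecomposable, which we call \emph{atoms}. We write $\gr(\C)=\limsup c_n^{1/n}$ for the growth rate. The class \emph{generated} by a set of permutations consists of all permutations contained in its members.

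\begin{theorem}\label{thm-main}
Let $\C$ be a finitely based class with unbounded growth function. If the atoms of $\C$ generate a class of growth rate less than $\gr(\C)$, then $w_n=O(c_n/n)$. If $\C$ is also sum-closed, then it has an exponential Wilf collapse.
\end{theorem}

A class with finitely many atoms has finitely many simple permutations, and so is finitely based~\cite{AA}. The separable permutations are those whose only atom is~$1$. This gives the following.

\begin{corollary}\label{cor-main}
Every class with unbounded growth function and finitely many atoms has a Wilf collapse. In particular, this holds for every class of separable permutations with unbounded growth function. The class of all separable permutations has an exponential Wilf collapse.
\end{corollary}

The corollary contains \cite[Theorem~4.3]{AJO}. It also yields the existence of a collapse in the classes of~\cite{AB,AL} and in the X-class, though not the finer counts in those papers. Our second result strengthens the conclusion of \cite[Theorem~4.3]{AJO}.

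\begin{theorem}\label{thm-exp}
Let $\C$ be a finitely based class with $\gr(\C)>1$. If the sum-indecomposable members of $\C$ generate a class of growth rate less than $\gr(\C)$, then $\C$ has an exponential Wilf collapse. In particular, an infinite class with finitely many sum-indecomposables has an exponential Wilf collapse if and only if its growth rate exceeds~$1$.
\end{theorem}

One might hope that every proper class with unbounded growth collapses, or that exponential growth always makes the collapse in Corollary~\ref{cor-main} exponential. Both statements are false.

\begin{theorem}\label{thm-neg}
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there is a class $\C$ with $4<\gr(\C)<\infty$ and $\liminf w_n/c_n\ge 1-\varepsilon$, whose sum-indecomposable members generate a class of growth rate at most~$4$.
\item[(b)] There is a class of separable permutations with growth rate $(1+\sqrt5)/2$ for which $w_n=\Omega(c_n/n^3)$.
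\end{enumerate}
\end{theorem}

Part~(a) shows that the finite basis cannot be dropped from Theorem~\ref{thm-main} or Theorem~\ref{thm-exp}. We know of no earlier class with unbounded growth that has been shown to have no collapse. Part~(b) shows that the factor $1/n$ in Theorem~\ref{thm-main} cannot be replaced by one decaying faster than every power of~$n$.

As in~\cite{AJO}, the plan is to find local modifications that preserve the Wilf class, and to show that a random member of $\C$ offers many of them. From that paper we take greedy embeddings, incompatible pairs and loop alphabets. One of our three modifications adapts the factorisation into layers found for the X-class in~\cite{AJO2}, whose importance among separable classes is known from~\cite{AAV}. Lifting an equivalence from a subtree to a whole tree is in the spirit of~\cite{AB}. The additional difficulty is that a modification may fail, because a larger permutation can host the modified region in an unexpected way. We show that each failure leaves a mark in the tree of a nearby member of $\C$, and that no member carries more than a bounded number of such marks.

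Section~\ref{sec-basic} fixes notation, and Section~\ref{sec-trees} studies the trees of the members of~$\C$. Theorems~\ref{thm-main} and~\ref{thm-exp} are proved in Section~\ref{sec-wilf}, and Theorem~\ref{thm-neg} in Section~\ref{sec-neg}. Section~\ref{sec-concl} discusses what remains open.

\section{Basic definitions}\label{sec-basic}

We use the standard terminology of~\cite{Vatter}. We write $\pi\le\sigma$ for containment, $|\pi|$ for size, and $\C_n$ for the members of $\C$ of size~$n$. A nonempty permutation is sum-decomposable, skew-decomposable or an atom, and these possibilities exclude one another. We say that its \emph{kind} is $\oplus$, $\ominus$ or atomic. The \emph{components} of a decomposable permutation are its sum or skew components, according to its kind.

The \emph{blocks} of $\pi$ are $\pi$ itself and, recursively, the components of its decomposable blocks. A \emph{piece} of $\pi$ is either $\pi$ or an interval formed by one or more consecutive components of a block. For a piece $P$, we write $\pi[P\to s]$ for the result of substituting the permutation $s$ for~$P$.

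We write a sum of sum-indecomposables as a word, and refer to its letters, prefixes and factors. Containment of words can be tested greedily \cite[Proposition~3.1]{AJO}. Given $P=p_1\cdots p_k$ and $\sigma=s_1\cdots s_m$, put $j_0=0$, and let $j_l$ be the largest $j\ge j_{l-1}$ with $p_{j_{l-1}+1}\cdots p_j\le s_l$. We say that $s_l$ \emph{absorbs} this factor, which may be empty, and we call the $j_l$ the \emph{stops}. Then $P\le\sigma$ if and only if $j_m=k$. The same holds for skew sums. A word is a \emph{minimal container} of $P$ if it contains $P$ and none of its proper prefixes does.

A \emph{sum layer} is an operation $s\mapsto c\oplus s\oplus d$, where the \emph{sides} $c$ and $d$ are not both empty. \emph{Skew layers} are defined in the same way. A \emph{context} is a composition of layers, written with the outermost layer first. We regard it as a permutation with a marked point, and $\Sigma[s]$ is obtained by substituting $s$ for that point. The size $|\Sigma|$ is the number of unmarked points. After merging adjacent layers of the same direction, a context has a unique expression as an alternating sequence of layers. Composition of contexts is cancellative.

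\section{A digression on trees}\label{sec-trees}

Throughout this section $\C$ is finitely based, $\D$ is the class generated by its atoms, and
\[
\gamma=\gr(\C)>1,\qquad \gr(\D)<\gamma,\qquad \rho=1/\gamma .
\]
The class $\C$ is proper, so $\gamma$ is finite~\cite{MT}. The word ``bounded'' and all implied constants refer to bounds depending only on~$\C$.

Fix $K$ at least as large as every basis element. The \emph{type} $\tau(\sigma)$ is the set of patterns of size at most $K$ in~$\sigma$. Bookkeeping of this sort is standard; compare~\cite{BHV}. The type determines whether $\sigma\in\C$, and every permutation contains one of bounded size with the same type. The types of $\sigma\oplus\sigma'$ and $\sigma\ominus\sigma'$ depend only on $\tau(\sigma)$ and $\tau(\sigma')$, and they do so monotonically. So we may apply $\oplus$, $\ominus$ and contexts to types.

We give each permutation a binary tree whose \emph{nodes} are pieces. The root is the whole permutation. A node with components $s_1,\dots,s_m$ has as children $s_1$ and the piece formed by $s_2,\dots,s_m$. The leaves are atoms, and every block is a node.

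The \emph{state} of a permutation is the pair consisting of its type and its kind. We consider only states of members of~$\C$. Replacing a node by a permutation of the same state changes neither the rest of the tree nor the states occurring there. Let $F_q(x)$ be the generating function of the permutations of state~$q$. For $q=(t,\oplus)$ we have
\begin{equation}\label{eq-system}
F_q=\sum F_{q_1}F_{q_2},
\end{equation}
where the sum is over the pairs $(q_1,q_2)$ whose types have sum $t$ and in which $q_1$ is not of kind~$\oplus$. The equation for $(t,\ominus)$ is analogous.

Draw an arc from $q$ to each state on the right of its equation, and call the strongly connected parts of this digraph \emph{clusters}. Types can only decrease along arcs. Thus a cluster is either a single state or a pair $\{(t,\oplus),(t,\ominus)\}$. For a cluster, let $J(x)$ be the Jacobian matrix of its equations with respect to its own unknowns, evaluated at the series $F_q(x)$. For an atomic state put $J=0$. The matrix $J$ is either zero or irreducible.

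A \emph{$q$-loop} is a context $\Delta$ such that, for $V$ of state $q$, the permutation $\Delta[V]$ has state $q$ and has $V$ as a node. A $q$-loop amounts to a downward path from state $q$ to state $q$, together with the subtrees hanging off it. Hence the $(q,q)$ entry of $\sum_k J(x)^k$ counts the $q$-loops. Fix $V$ of state~$q$. A loop $\Delta$ is determined by $\Delta[V]$ and one of its nodes, so the number $m_n$ of $q$-loops of size $n$ satisfies
\begin{equation}\label{eq-loops}
m_n\le 2(n+|V|)\,[x^{n+|V|}]F_q(x).
\end{equation}

\begin{lemma}\label{lem-jac}
For every cluster, $J(\rho)$ is finite and has spectral radius at most~$1$.
\end{lemma}
\begin{proof}
By~\eqref{eq-loops}, $J(x)$ has spectral radius less than $1$ for $0<x<\rho$. Its entries are nondecreasing in $x$, and each nonzero entry lies on a cycle of nonzero entries. So they stay bounded as $x\to\rho^-$.
\end{proof}

A cluster is \emph{critical} if $J(\rho)$ has spectral radius~$1$. In that case $\sum m_n\rho^n=\infty$ for each of its states. A state $q$ is \emph{divergent} if $F_q(\rho)=\infty$. We apply both adjectives to nodes as well. By~\eqref{eq-system}, the parent of a divergent node is divergent. A divergent node is \emph{special} if it has no divergent child, or if its parent lies in a different cluster.

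\begin{lemma}\label{lem-special}
Members of $\C$ have a bounded number of special nodes.
\end{lemma}
\begin{proof}
Suppose that both children of a node are divergent. If one of them were in the cluster of the parent, the series of the other would contribute to an entry of $J(\rho)$, contradicting Lemma~\ref{lem-jac}. So the divergent nodes form a rooted subtree in which every branching comes with a change of cluster. A downward path changes cluster a bounded number of times. Hence this subtree has boundedly many leaves and boundedly many changes of cluster.
\end{proof}

\subsection{Critical clusters}\label{ssec-crit}

There are three sorts of critical cluster. Here and in Section~\ref{ssec-moves} we describe each up to the symmetry exchanging $\oplus$ and~$\ominus$.

For any state $(t,\oplus)$, the diagonal entry of $J$ is the generating function $L(x)$ of the alphabet
\[
L=L_t=\{c \text{ sum-indecomposable}: \tau(c)\oplus t=t\}.
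\]
This alphabet is closed under passing to sum-indecomposable patterns. A critical cluster $\{(t,\oplus)\}$ is called a \emph{run cluster}. It has $L(\rho)=1$, so its state is divergent. Since $\rho<1$, the alphabet $L$ contains $1$ and~$21$.

\begin{lemma}\label{lem-run}
For a run cluster there are $a,b\in L$ such that no letter of $L$ contains $ab$. There is also a word $Z\in L^*\setminus\D$ that has $ab$ and $1\oplus1\oplus21$ as factors and whose type includes the type of every word of~$L^*$.
\end{lemma}
\begin{proof}
The generating function of $L^*$ diverges at $\rho$, while that of $\D$ converges there. So the words $W\in L^*\setminus\D$ with at least two letters have a divergent generating function. We will use the following observation more than once.
\begin{quote}
($*$) A sum-indecomposable $c\in\C$ that contains a sum-decomposable $W\notin\D$ contains $1\ominus W$ or $W\ominus1$.
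\end{quote}
Indeed, $c$ is not an atom, and $W$ lies within one of its skew components.

If no pair $a,b$ as claimed existed, then by induction every word of $L^*$ would be contained in a letter of~$L$. By~($*$), $L$ would contain $1\ominus W$ or $W\ominus1$ for each of the words $W$ above, giving $L(\rho)=\infty$. Thus $a$ and $b$ exist. We obtain $Z$ by concatenating finitely many suitable words.
\end{proof}

All words of $L^*$ that contain $Z$ have the same type. We put $S=bZa$. The words $S$ and $ba$ do not commute, since otherwise $S$ would have period~$2$, which its factor $1\oplus1\oplus21$ forbids.

Now consider a critical cluster $\{(t,\oplus),(t,\ominus)\}$, and let $M$ be the set of contexts that fix~$t$. This set is closed under composition and under deleting unmarked points. It contains a sum layer $\alpha$ and a skew layer $\beta$ of size one, and $\sum_{\Sigma\in M}\rho^{|\Sigma|}=\infty$. We fix $Z\in M$ such that
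\begin{enumerate}
\item[(i)] $Z[1]\notin\D$;
\item[(ii)] $\tau(\Sigma[s])\subseteq\tau(Z[s])$ for every $\Sigma\in M$ and every nonempty $s$;
\item[(iii)] $Z$ is a product that begins and ends with $\beta$ and has $\alpha^2$ as a factor.
\end{enumerate}
Some member of $M$ satisfies~(i), because $\gr(\D)<\gamma$. For~(ii), multiply together one representative of each of the finitely many maps that $M$ induces on types. Further factors from $M$ preserve (i) and~(ii), so (iii) can be arranged too. Applying (ii) to $\Sigma Z$ shows that $M$ fixes $\tau(Z[s])$ for every~$s$.

\begin{lemma}\label{lem-div}
Suppose that $M$ fixes the type of $V\in\C$, and that no side of a layer in $M$ contains~$V$. Then $(\tau(V),\oplus)$ and $(\tau(V),\ominus)$ are divergent.
\end{lemma}
\begin{proof}
Replacing $V$ by $\beta[V]$, we may assume that $V$ is skew-decomposable. For $\Sigma\in M$, the only minimal block of $\alpha\Sigma\alpha[V]$ containing $V$ is the displayed copy of~$V$. Hence the permutations $\alpha\Sigma\alpha[V]$ are distinct, and they all have state $(\tau(V),\oplus)$. Applying $\beta$ deals with the other state.
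\end{proof}

The cluster is \emph{branching} if $t\oplus t=t$ or $t\ominus t=t$; by symmetry we assume the former. Otherwise it is \emph{nested}. In a nested cluster, no side of a layer in $M$ contains a permutation of type~$t$, since this would give one of the two equalities. So both states of a nested cluster are divergent.

\subsection{Random members of the class}

\begin{lemma}\label{lem-crit}
We have $c_n=\gamma^{n+o(n)}$. There is an $\varepsilon>0$ such that all but an exponentially small fraction of $\C_n$ have at least $\varepsilon n$ critical nodes.
\end{lemma}
\begin{proof}
Let $\tilde F_q(x)$ count the permutations of state $q$ with an extra weight $1/2$ for each critical node. These series satisfy~\eqref{eq-system} with a factor $\theta$ on the right, where $\theta=1/2$ for critical clusters and $\theta=1$ for the others. We show, by induction along the order of the clusters, that each has radius of convergence greater than~$\rho$. For atomic states this follows from $\gr(\D)<\gamma$.

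For any other cluster, the vector $y(x)$ of its series satisfies $y=\Phi(x,y)$. Here $\Phi$ is a polynomial in $y$ whose coefficients are nonnegative series with radius of convergence greater than~$\rho$. For $0<x<\rho$ we have, entrywise,
\[
\Phi_y(x,y(x))\le\theta J(\rho)
\quad\text{and}\quad
y(x)\le\Phi(\rho,0)+\theta J(\rho)\,y(x).
\]
The matrix $\theta J(\rho)$ has spectral radius less than~$1$. So $y(\rho)$ is finite, and the implicit function theorem continues $y$ analytically past~$\rho$. Pringsheim's theorem~\cite{FS} completes the induction.

Consequently there is an $x_1>\rho$ such that, for every $\varepsilon>0$, only $O(2^{\varepsilon n}x_1^{-n})$ members of $\C_n$ have fewer than $\varepsilon n$ critical nodes. In particular, a critical state $q$ exists. Its loop numbers $m_n$ are supermultiplicative. They are positive for all large $n$, as one sees from the letter $1$ in a run cluster and from the loops $\alpha^i\beta$ or $\beta^i\alpha$ otherwise. By Fekete's lemma $m_n^{1/n}$ converges, and the limit is at least $\gamma$ because $\sum m_n\rho^n=\infty$. Now~\eqref{eq-loops} gives $c_n=\gamma^{n+o(n)}$, and it remains to take $\varepsilon$ small.
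\end{proof}

Suppose that a nonempty $q$-loop $\Delta_q$ has been chosen for each critical state~$q$. A \emph{site} of $\pi$ is a node of the form $\Delta_q[V]$, where $V$ is a node of state~$q$. The next statement is a pattern theorem, proved by an insertion argument of the kind introduced by Kesten~\cite{Kesten}.

\begin{proposition}\label{pro-sites}
For any choice of the loops $\Delta_q$, there is a $\delta>0$ such that all but an exponentially small fraction of $\C_n$ have at least $\delta n$ sites.
\end{proposition}
\begin{proof}
Let $\ell$ bound the sizes of the chosen loops. Let $B_n$ consist of the members of $\C_n$ with at least $\varepsilon n$ critical nodes and fewer than $\delta n$ sites, and put $j=\lceil\delta n\rceil$. Choose $\pi\in B_n$ and $j$ of its critical nodes, and apply to each of these nodes the loop of its state. The result lies in $\C$ and has size at most $n+\ell j$.

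An insertion can create sites only within a bounded distance in the tree. So the result has at most $Cj$ sites, with $C$ independent of~$\delta$. Knowing which $j$ of them were inserted determines $\pi$ and the chosen nodes. Therefore
\[
|B_n|\,(\varepsilon n/j)^j\le 2^{Cj}\gamma^{n+\ell j+o(n)} .
\]
For small $\delta$, this makes $|B_n|$ exponentially smaller than~$c_n$.
\end{proof}

\section{Wilf collapse}\label{sec-wilf}

We keep the assumptions of Section~\ref{sec-trees} in Sections~\ref{ssec-moves} and~\ref{ssec-count}, where we prove Theorem~\ref{thm-main} for $\gamma>1$. Section~\ref{ssec-poly} covers growth rate~$1$, and Section~\ref{ssec-exp} proves Theorem~\ref{thm-exp}.

\subsection{Local moves}\label{ssec-moves}

We now choose the loops $\Delta_q$. Each site of a permutation $\pi\in\C$ will come with a piece $G$, its \emph{core}, and a replacement~$G'$. The \emph{move} at the site produces $\pi'=\pi[G\to G']$. We also say when the site is \emph{bad}; the other sites are \emph{good}.

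\medskip\noindent\textbf{Run clusters.}
Put
\[
G=a\,S\,(ba)\,b,\qquad G'=a\,(ba)\,S\,b,\qquad \Delta_q[V]=Z\,G\,Z\,V .
\]
The site is a suffix of a sum-decomposable block, which we write as $G_1GG_2$. The site is bad if, for some sum-indecomposable $c\notin L$, one of the following holds:
\begin{itemize}
\item $\pi[QG\to c]\in\C$ for some suffix $Q$ of $G_1$ with $Q\le c$;
\item $\pi[GQ\to c]\in\C$ for some prefix $Q$ of $G_2$ with $Q\le c$.
\end{itemize}
In both cases $Q$ may be empty.

\medskip\noindent\textbf{Nested clusters.}
Put $Y=Z\alpha\beta\alpha^2$ and $Y'=Z\alpha^2\beta\alpha$. The loops for $(t,\oplus)$ and $(t,\ominus)$ are $\alpha YZ$ and $\beta\alpha YZ\alpha$. Let $V$ now denote the block to which $Y$ is applied. It is skew-decomposable, has type $t$, and is not in~$\D$. Put $G=Y[V]$ and $G'=Y'[V]$. The site is bad if $\pi[G\to\Sigma[V]]\in\C$ for some context $\Sigma\notin M$ whose innermost layer is a sum layer.

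\medskip\noindent\textbf{Branching clusters.}
Fix a permutation $V_0$ of type~$t$. Put $A=Z[V_0]$, $G=A\oplus1$ and $G'=1\oplus A$. Since $t\oplus t=t$, the layer $\Lambda\colon s\mapsto Z[G]\oplus s$ lies in~$M$. The loops for $(t,\oplus)$ and $(t,\ominus)$ are $\Lambda\beta$ and~$\beta\Lambda$. The site is bad if $\pi[G\to s]\in\C$ for some $s$ with $\tau(s)\supsetneq t$.

\medskip
In every case, $G$ and $G'$ are distinct, have the same size and state, and lie outside~$\D$. In particular $\pi'\in\C$. In the last two cases $G$ is a block. The conditions for being bad are the same whether $G$ or $G'$ is in place.

\begin{proposition}\label{pro-move}
If the site is good, then $\pi$ and $\pi'$ are Wilf-equivalent in~$\C$.
\end{proposition}
\begin{proof}
Say that a state is \emph{allowed} for a piece $P$ of $\pi$ if $\pi[P\to s]\in\C$ for the permutations $s$ of that state. Let $N(P,q,n)$ be the number of permutations of size $n$ and state $q$ that contain~$P$. If $P$ includes the core, let $P'$ be the corresponding piece of $\pi'$; it has the same allowed states. We prove by induction on $n$ that
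\begin{equation}\label{eq-claim}
N(P,q,n)=N(P',q,n)
\end{equation}
for every piece $P$ that includes the core and every $q$ allowed for~$P$. Taking $P=\pi$ and summing over all states then proves the proposition. If $q$ is atomic, both sides of~\eqref{eq-claim} vanish.

\smallskip\noindent\emph{The general step.}
Suppose that $q$ has kind $\oplus$; the argument for $\ominus$ is the same. Write $P=p_1\cdots p_k$ as a word, with $k\ge1$, and suppose that the core lies within one letter. Group the permutations $\sigma=s_1\cdots s_m$ counted by $N(P,q,n)$ according to the stops and to the sizes $n_l$ and states $q_l$ of their letters. Let $Q_l$ be the factor absorbed by $s_l$, and let $Q_l^+$ be $Q_l$ followed by the next letter of~$P$. The size of a group is
\begin{equation}\label{eq-prod}
\prod_{l=1}^m\bigl(N(Q_l,q_l,n_l)-N(Q_l^+,q_l,n_l)\bigr),
\end{equation}
where the second term is omitted if $j_l=k$.

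Suppose that the group is nonempty. Replacing $Q_l$ or $Q_l^+$ by $s_l$ in $P$ gives a pattern of~$\sigma$. So $q_l$ is allowed for each of these two factors that is defined and nonempty. Since $m\ge2$, we have $n_l<n$. By induction, \eqref{eq-prod} is unchanged when $P$ is replaced by~$P'$. The same argument applies with $P$ and $P'$ exchanged, and \eqref{eq-claim} follows.

The general step leaves one case for each sort of cluster.

\smallskip\noindent\emph{Run clusters: $P$ is a factor of $G_1GG_2$, and $q$ has kind $\oplus$.}
The groups with no stop strictly inside $G$ are handled as above. Indeed, each $Q_l$ and $Q_l^+$ either includes $G$ or is the same word for $P$ and $P'$, because $G$ and $G'$ both start with~$a$.

Consider a $\sigma$ with a stop strictly inside~$G$. If $j_{l-1}$ or $j_l$ is such a stop, then $s_l\in L$. Otherwise, substituting $s_l$ for $Q_l$ in $\pi$ and deleting what remains of $G$ would show that the site is bad. No letter of $L$ contains $ab$. Hence the greedy embedding stops right after the first letter of $G$, again right after $S$, and again right after $ba$. This gives a factorisation $\sigma=\sigma_1X_1X_2\sigma_2$, where $X_1,X_2\in L^*$ are minimal containers of $S$ and $ba$, and $\sigma_1$ ends with a letter of~$L$.

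The permutation $\sigma_1X_2X_1\sigma_2$ contains $P'$, with stops at the three corresponding places in~$G'$. It has the same state as $\sigma$, because $X_1X_2$ and $X_2X_1$ are words of $L^*$ containing~$Z$. The same construction starting from $P'$ is the inverse map.

\smallskip\noindent\emph{Nested clusters: $P=G$.}
Let $\sigma$ have an allowed state and contain~$G$. Let $s_0$ be a minimal block of $\sigma$ that contains~$V$. Since $V$ is sum-indecomposable and not in $\D$, the block $s_0$ is skew-decomposable. Write $\sigma=\Sigma[s_0]$. As the site is good, $\Sigma\in M$. No side of a layer of $\Sigma$ contains $V$, so the blocks containing $V$ are just those on the path from the root to~$s_0$. In particular, $\Sigma$ and $s_0$ are unique.

Let $\lambda_1,\dots,\lambda_r$ be the alternating layers of~$Y$. Say that a context \emph{covers} a layer if the layer can be obtained from it by deleting unmarked points. We claim that $G\le\Sigma[s_0]$ if and only if the sequence of layers of $\Sigma$ splits as $X_1\cdots X_rX_{r+1}$, with $X_i$ covering $\lambda_i$ for each $i\le r$.

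This condition is clearly sufficient. Conversely, take an embedding of $\lambda[R]$, where $R$ contains $V$ and, say, $\lambda$ is a sum layer and $R$ is skew-decomposable. The smallest block including the image of $R$ contains $V$, so it lies on the path to~$s_0$. It is skew-decomposable, and the image of $R$ meets two of its components. Hence none of its points lies southwest or northeast of the whole image of~$R$. The layers outside this block therefore cover~$\lambda$. Repeating the argument inside the block proves the claim.

Choose $X_1,\dots,X_r$ in turn as short as possible. Each $X_i$ then ends with a layer in the direction of $\lambda_i$, and for $i\ge2$ it also begins with one. Exchanging $X_{r-2}$ and $X_r$ therefore gives another alternating sequence, defining some $\Sigma'\in M$ with $G'\le\Sigma'[s_0]$. Both $\Sigma[s_0]$ and $\Sigma'[s_0]$ contain $Z[s_0]$, so by~(ii) both have type $\tau(Z[s_0])$. They have the same size, and they have the same kind because $X_1$ is unchanged. The construction is again reversible.

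\smallskip\noindent\emph{Branching clusters: $P=G$, and $q$ has kind $\oplus$.}
As the site is good, both sides of~\eqref{eq-claim} vanish unless $q=(t,\oplus)$. Let $H$ be the set of sum-indecomposables of size less than $n$ whose type is included in~$t$. Since $t\oplus t=t$, the two sides count the words of size $n$ over $H$ that contain $G$ and $G'$, respectively.

A letter of $H$ that contains $G$ or $G'$ has the allowed state $(t,\ominus)$, and it contains~$A$. By induction, there is a size-preserving permutation $\phi$ of $H$ that fixes each letter avoiding $A$ and maps the letters containing $G$ onto those containing~$G'$. A word contains $A\oplus1$ if and only if one of its letters does, or a letter other than the last contains~$A$. The mirror statement holds for $1\oplus A$. Thus $s_1\cdots s_m\mapsto\phi(s_m)\cdots\phi(s_1)$ is the required bijection.
\end{proof}

\subsection{Most sites are good}\label{ssec-count}

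\begin{lemma}\label{lem-ratio}
We have $c_{n+1}=\Theta(c_n)$.
\end{lemma}
\begin{proof}
Each $\Delta_q$ supplies a monotone interval of size two, namely $1\oplus1$ or $\alpha^2$ in $Z$, which can be shortened or lengthened by one point without leaving~$\C$. By Proposition~\ref{pro-sites}, there are $\Omega(nc_n)$ pairs consisting of a member of $\C_n$ and such an interval. Shortening and lengthening map these pairs to $\C_{n-1}$ and $\C_{n+1}$, and each image arises $O(n)$ times. Hence $c_{n\pm1}=\Omega(c_n)$.
\end{proof}

\begin{proposition}\label{pro-bad}
The members of $\C_n$ have $O(c_n)$ bad sites in total.
\end{proposition}
\begin{proof}
Given $\pi\in\C_n$ and a bad site, we construct $\pi^+\in\C$ of size $n+O(1)$ together with a special node of~$\pi^+$. From these, $\pi$ and the site will be recoverable up to a bounded number of choices. The proposition then follows from Lemmas~\ref{lem-special} and~\ref{lem-ratio}.

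\smallskip\noindent\emph{Run clusters.}
Write the site as $ZGZV$, and let $Q$ and $c$ witness that it is bad. There are three possibilities.

First, suppose that $Q$ lies within one of the two displayed copies of~$Z$. Choose a pattern of $c$ with bounded size and the same type. One of its sum components $e$ is not in~$L$. Put $\pi^+=\pi[ZGZ\to e]$, which lies in $\C$ by downward closure. The node $V$ is divergent and its parent $eV$ has a different type, so $V$ is special. The node $V$ determines $\pi$ and the site.

In the other two cases $Q$ includes one of the copies of~$Z$. By~($*$), $c$ contains some $c_0\in\{1\ominus Q,\,Q\ominus1\}$. We have $c_0\notin L$, because $c_0$ contains~$ab$.

If $Q$ lies to the left of $G$, put $\pi^+=\pi[QGZ\to c_0]$. Again $V$ is special, and $Q$ can be read off from its sibling~$c_0$.

If $Q$ lies to the right of $G$, put $\pi^+=\pi[GQ\to c_0]$. Then $Q$ is a node of $\pi^+$ with parent~$c_0$. It begins with $Z$, so its type $t'$ satisfies $L\subseteq L_{t'}$. The diagonal entry of $J(\rho)$ at $(t',\oplus)$ is therefore at least~$1$. So this state is divergent. It is also alone in its cluster, since otherwise irreducibility would give $J(\rho)$ spectral radius greater than~$1$. Hence $Q$ is special. Given $Q$ and $t$, we recover $\pi$ by substituting $GQ$ for~$c_0$.

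\smallskip\noindent\emph{Nested clusters.}
Some side of a layer of the witness $\Sigma$ already fails to fix~$t$. Keep a bounded pattern of that side with the same type, keep one point of the innermost layer, and delete all other unmarked points. This gives a witness $\Sigma_0$ of bounded size. Put $\pi^+=\pi[G\to\Sigma_0[V]]$. Here $V$ is a divergent block. The smallest node that includes $\Sigma_0[V]$ is at a bounded distance above $V$ and has a larger type. So there is a special node within a bounded distance of~$V$. This leaves boundedly many choices for $V$ and $\Sigma_0$, which determine $\pi$ and the site.

\smallskip\noindent\emph{Branching clusters.}
We may take the witness $s$ to have bounded size. Put $\pi^+=\pi[G\to s]$, so that $Z[s]$ is a block of $\pi^+$ of bounded size. Its type is fixed by $M$ and strictly includes $t$, while each side of a layer in $M$ has type included in~$t$. By Lemma~\ref{lem-div}, the block $Z[s]$ is divergent. Its subtree therefore has a divergent node with no divergent child. This special node leaves boundedly many choices for the block $Z[s]$, and we recover $\pi$ by substituting $Z[G]$ for it.
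\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} for $\gamma>1$]
By Propositions~\ref{pro-sites} and~\ref{pro-bad}, all but $O(c_n/n)$ members of $\C_n$ have at least $\delta n/2$ good sites. A move changes some of the entries supplied by its loop $\Delta_q$, and no others. Each entry is supplied by a bounded number of sites. Hence these good sites give $\Omega(n)$ distinct permutations, all equivalent to the original by Proposition~\ref{pro-move}. It follows that $w_n=O(c_n/n)$.

Now let $\C$ be sum-closed. The generating function of its sum-indecomposables is less than $1$ on $(0,\rho)$, and hence at most $1$ at~$\rho$. So no state of kind $\ominus$ is divergent. This excludes nested clusters and run clusters of kind~$\ominus$. It also excludes bad branching sites, which we have seen to produce divergent states of both kinds. In a run cluster of kind $\oplus$, the equation $L(\rho)=1$ forces $L$ to contain every sum-indecomposable of~$\C$. Thus every site of every member of $\C$ is good.

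Among $\delta n$ sites we can select $\Omega(n)$ that are pairwise far apart in the tree. A move at one of them leaves the others as sites, so the moves can be made independently. All but an exponentially small fraction of $\C_n$ therefore lie in Wilf classes of size $2^{\Omega(n)}$.
\end{proof}

\subsection{Polynomial classes}\label{ssec-poly}

For growth rate $1$ no further hypothesis is needed. The move below is the one used in~\cite{AJO} for polynomial classes with finitely many sum-indecomposables.

\begin{proposition}\label{pro-poly}
Every class with growth rate $1$ and unbounded growth function has $w_n=O(c_n/n)$.
\end{proposition}
\begin{proof}
The maximal monotone intervals of a permutation partition it; call them \emph{strips}. By the Fibonacci dichotomy~\cite{KK}, in the structural form of~\cite{HV}, a class of growth rate $1$ lies in the grid class of a matching. So its members have at most $r$ strips, for some~$r$.

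For each arrangement and choice of directions of the strips, the vectors of strip sizes that give members of $\C$ form a down-set. By Dickson's lemma there is an $m\ge2$ such that changing the size of a strip between two values that are at least $m$ preserves membership in~$\C$. Call a strip of size at least $m$ \emph{long}, and let $d$ be the largest number of long strips in a member of~$\C$. Then $c_n=\Theta(n^{d-1})$ and $d\ge2$. All but $O(n^{d-2})$ members of $\C_n$ have $d$ strips of size at least $r(m+1)$; call these members \emph{typical}.

Let $\pi$ be typical and embed it in $\sigma\in\C$. Each long strip of $\pi$ sends at least $m+1$ points into some strip of~$\sigma$. The points sent into one strip of $\sigma$ form a monotone interval of $\pi$, so they all come from one strip. Since $\sigma$ has at most $d$ long strips, its $i$th long strip from the left receives at least $m+1$ points, all from the $i$th long strip of~$\pi$.

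Suppose that transferring one point from the $i$th long strip of $\pi$ to the $j$th gives a typical permutation~$\pi'$. The same transfer in $\sigma$ gives a member of $\C$ containing $\pi'$, and this operation is reversible. So $\pi$ and $\pi'$ are equivalent. Hence typical members of $\C_n$ that differ only in the sizes of their long strips are equivalent, and the typical members form $O(1)$ Wilf classes.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}, since a sum-closed class with unbounded growth contains $21$ and so has growth rate greater than~$1$.

\subsection{Classes with few sum-indecomposables}\label{ssec-exp}

Let $\C$ satisfy the hypotheses of Theorem~\ref{thm-exp}, and let $\A$ be the class generated by its sum-indecomposables. Since $\D\subseteq\A$, Section~\ref{sec-trees} applies. The series of every state of kind $\ominus$ has radius of convergence greater than~$\rho$. By~\eqref{eq-loops}, every critical cluster is therefore a run cluster of kind~$\oplus$. Its nodes are divergent, so they have no ancestor of kind~$\ominus$. Thus they are suffixes of the whole permutation.

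Fix such a cluster. As $L^*$ has growth rate $\gamma$, we may choose the word $Z$ of Lemma~\ref{lem-run} outside~$\A$. We look for a move that never fails.

\begin{lemma}\label{lem-identity}
There are distinct words $U,U'\in L^*$ of equal size, both containing $Z$, such that $W_1UW_2$ and $W_1U'W_2$ are Wilf-equivalent in $\C$ for all words $W_1,W_2$ for which they lie in~$\C$.
\end{lemma}
\begin{proof}
Put $B_0=SS$ and $B_1=SS\,ba$. These words do not commute, so they generate a free monoid. For a binary word $e=e_1\cdots e_m$, put $U_e=B_{e_1}\cdots B_{e_m}S$.

Embed $W_1U_eW_2$ greedily in $\sigma\in\C$. For $0\le k\le m$, consider the shortest prefix of $\sigma$ that contains $W_1B_{e_1}\cdots B_{e_k}$. Record its type $p$, and the number $d$ of letters of the following copy of $S$ that it has absorbed. No letter of $\sigma$ contains $Z$, so $d$ is less than the number of letters of~$S$.

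Which words lead from one record $(p,d)$ to the next record $(p',d')$ depends only on the intervening word~$B_i$. Let $T_i$ be the matrix of the generating functions of these words. The members of $\C$ containing $W_1U_eW_2$ then have generating function
\[
u\,T_{e_1}\cdots T_{e_m}\,v,
\]
where the row vector $u$ depends only on $W_1$ and the column vector $v$ only on~$W_2$.

A nonzero entry of $T_i$ has $p\subseteq p'$. If $p=p'$, the word being counted is over the alphabet $L^p=\{c:p\oplus\tau(c)=p\}$, and it contains~$Z$. By the choice of $Z$, this implies $L\subseteq L^p$. But $L^p(\rho)\le1$, since any word over $L^p$ can be appended to a permutation of type $p$ within~$\C$. As $L(\rho)=1$, we conclude that $L^p=L$.

For such a $p$, the greedy embedding stops right after the first $S$ of $B_i$, and again at the end of~$B_i$. So $d'=0$ and the entry equals $g_dh_i$. Here $g_d$ counts the minimal containers in $L^*$ of $S$ without its first $d$ letters, and $h_i$ counts those of $B_i$ without its first~$S$. Over the field of Laurent series we may therefore write
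\[
T_i=g_0h_i\,(E+N_i).
\]
The matrix $E$ has entry $g_d/g_0$ from $(p,d)$ to $(p,0)$ whenever $L^p=L$, and is zero elsewhere. It does not depend on $i$, and $E^2=E$. The nonzero entries of $N_i$ have $p\subsetneq p'$.

Let $R$ be the number of types, and expand $(E+N_{e_1})\cdots(E+N_{e_m})$. Terms with more than $R$ factors $N_i$ vanish. There are at most $(m+1)^R$ other terms, and the relation $E^2=E$ reduces each to one of boundedly many words in $E,N_0,N_1$. The product thus takes only polynomially many values as $e$ varies. For large even $m$, two of the $\binom m{m/2}$ words $e$ with $m/2$ ones give the same value. The corresponding words $U_e$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exp}]
Apply Proposition~\ref{pro-sites} with the loops $V\mapsto UV$ supplied by Lemma~\ref{lem-identity}. All but an exponentially small fraction of $\C_n$, read as words, have $\Omega(n)$ disjoint factors of the form~$U$. Each can be replaced independently by the corresponding~$U'$. This preserves the type, and hence membership in $\C$, as well as the Wilf class. So these Wilf classes have size $2^{\Omega(n)}$.

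A class with finitely many sum-indecomposables is finitely based~\cite{AA} and has $\gr(\A)=0$, so this applies whenever its growth rate exceeds~$1$. An infinite class of growth rate $1$ cannot collapse exponentially, because $w_n\ge1$.
\end{proof}

\section{Classes that resist collapse}\label{sec-neg}

\begin{proof}[Proof of Theorem~\ref{thm-neg}(a)]
Let $\mathcal U$ be an infinite antichain of sum-indecomposable $321$-avoiding permutations~\cite{AMR}. Let $\mathcal J$ consist of the permutations, including the empty one, that are properly contained in a member of~$\mathcal U$. Let $\mathcal B$ be the sum-closure of all permutations of size at most $k$, and let $\mathcal G$ be the set of members of $\mathcal B$ whose last letter contains~$321$.

We start with the class $\mathcal B\oplus\mathcal J$, which avoids every $u\in\mathcal U$ of size greater than~$k$. List all pairs of distinct $\pi,\pi'\in\mathcal G$ of equal size, and treat them in turn as follows. Choose $u\in\mathcal U$ whose size exceeds $k$ and all sizes tested so far, and \emph{test} the size $N=|\pi|+|u|$. If the current class has different numbers of members of size $N$ containing $\pi$ and $\pi'$, do nothing. Otherwise add all the permutations $\pi_0\oplus u$ with $\pi_0\le\pi$. The result is again a class.

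The class avoided $u$ before this addition, so it gains exactly one member of size $N$, namely $\pi\oplus u$. This permutation contains $\pi$ but not~$\pi'$. Indeed, the last letter of $\pi'$ does not embed in $u$, so an embedding would give $\pi'\le\pi$. Thus in either case the two counts at size $N$ now differ, and later steps add only larger permutations. In the union $\C$ of all these classes, the members of $\mathcal G$ are pairwise inequivalent.

Write $b_n=|\mathcal B_n|$. By \cite[Lemma~4.4]{AJO}, $b_n$ is asymptotic to a positive constant times $\rho^{-n}$ for some~$\rho$. Supermultiplicativity gives $\rho^{-k}\ge b_k=k!$, so $\rho\to0$ as $k\to\infty$; we assume $\rho<1/8$. Every member of $\C$ is the sum of a member of $\mathcal B$ and a $321$-avoider, and there are at most $4^m$ such avoiders of size~$m$. Hence
\[
c_n\le\sum_{m\ge0}4^mb_{n-m}\sim\frac{b_n}{1-4\rho},
\qquad
w_n\ge b_n-\sum_{m\ge1}4^mb_{n-m}\sim\frac{1-8\rho}{1-4\rho}\,b_n .
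\]
So $\gr(\C)=1/\rho$ and $\liminf w_n/c_n\ge1-8\rho$. Each sum-indecomposable of $\C$ has size at most $k$ or avoids $321$, so these generate a class of growth rate at most~$4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-neg}(b)]
Let $\F$ be the class of words over $\{1,21\}$, including the empty word. It has generating function $f=1/(1-x-x^2)$ and growth rate $\varphi=(1+\sqrt5)/2$. Take $\E=(\F\ominus\F)\oplus\F$. This class is separable, has growth rate $\varphi$, and has $c_n=O(n^2\varphi^n)$.

Let $W=p_1\cdots p_m\in\F$. The minimal containers in $\F$ of the two letters are counted by $r(1)=x+x^2$ and $r(21)=x^2/(1-x)$. Put $r_i=r(p_1)\cdots r(p_i)$. No letter of $\F$ absorbs two letters, so the members of $\F$ containing $p_1\cdots p_i$ are counted by~$fr_i$.

A member of $\E\setminus\F$ consists of a first letter $\sigma_1\ominus\sigma_2\ne21$, with $\sigma_1,\sigma_2\in\F$ nonempty, followed by a member of~$\F$. Let $g_i$ count the possible first letters that contain $p_1\cdots p_i$, and put $g_{m+1}=0$. All of them contain $21$, so $g_1$ does not depend on~$W$. For $i\ge2$, the prefix must lie in $\sigma_1$ or in~$\sigma_2$. The first letter is then not decreasing, and so it determines $\sigma_1$ and~$\sigma_2$. Therefore
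\[
g_i=2(f-1)fr_i-f^2r_i^2\qquad(2\le i\le m).
\]
By greedy embedding, the generating function $I_W$ of the members of $\E$ containing $W$ satisfies
\[
\frac{I_W}{fr_m}=1+\sum_{i=1}^m\frac{g_i-g_{i+1}}{r_i}
=1+\frac{g_1}{r_1}+\sum_{i=2}^m\bigl(2(f-1)f-f^2r_i\bigr)\bigl(1-r(p_i)\bigr).
\]

Fix the first letter of $W$ and the number of letters of each sort. Then $I_W$ determines $\sum_{i\ge2}r_i(1-r(p_i))$. This series in turn determines~$W$. Indeed, if $p_1,\dots,p_{j-1}$ are known, we can subtract the terms with $i<j$, and the lowest exponent that remains is $|p_1|+\dots+|p_j|$. There are $O(n)$ ways to fix the first letter and the letter counts of a word of size~$n$. Hence $w_n=\Omega(\varphi^n/n)=\Omega(c_n/n^3)$.
\end{proof}

\section{Concluding remarks}\label{sec-concl}

Theorem~\ref{thm-main} does not subsume everything that was known. The sum-closed criterion of~\cite{AJO} allows an infinite basis, and the class of oscillations in~\cite{AJO2} is generated by its atoms. Nor have we answered the question of~\cite{AJO} about $\Av(321)$ and the skew-merged permutations. The atoms of $\Av(321)$, for example, already have growth rate~$4$.

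Our classes without a collapse depend on infinitely many independent choices along an antichain, and we have not found a finitely based example. A natural place to look is among classes with finitely many simple permutations. Our proof uses the fact that a sum or skew sum asks each component only how long a prefix it contains. An inflation of a simple permutation may ask the same interval about two incomparable patterns, and then the product formula~\eqref{eq-prod} is no longer available.

\begin{question}
Is there a finitely based proper class with unbounded growth function and no Wilf collapse? Is there one with finitely many simple permutations?
\end{question}

\end{document}
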